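\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\numberwithin{equation}{section}
\def\cal{\mathcal}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Weyl asymptotics for electromagnetic resonances]{Weyl asymptotics for the
electromagnetic resonances of a dielectric body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the resonances of the Maxwell equation for a dielectric body with Lipschitz boundary and
bounded measurable, possibly anisotropic, coefficients. The refraction index is multiplied by a
constant $t>0$. For a body of any shape and almost every $t$, we prove that the number of resonances
near the real axis is asymptotically at least the Weyl term of the closed cavity. For every convex
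body we obtain the Weyl asymptotics. On average in $t$, all but an arbitrarily small proportion of
this number is already found in a strip of fixed width.

\quad

Key words: Maxwell equation, transmission problem, resonances, Dirichlet-to-Neumann map, Weyl law.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^3$ be a bounded domain whose boundary $\Gamma$ is locally the graph of a
Lipschitz function. Let $\varepsilon,\mu$ be bounded, measurable, uniformly positive functions on
$\Omega$ with values in the real symmetric $3\times3$ matrices. Given $t>0$, we study the
transmission problem
\begin{equation}\label{eq:1.1}
\left\{
\begin{array}{ll}
\nabla\times E=i\lambda\mu H,\quad \nabla\times H=-i\lambda t^2\varepsilon E&\mbox{in }\Omega,\\
\nabla\times E=i\lambda H,\quad \nabla\times H=-i\lambda E&\mbox{in }\mathbb R^3\setminus\overline\Omega,\\
\nu\times E\mbox{ and }\nu\times H\mbox{ are continuous}&\mbox{across }\Gamma,
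\end{array}
\right.
\end{equation}
where $\nu$ is the unit normal. When $\varepsilon=\mu=I$, the body is a homogeneous nonmagnetic
dielectric with refraction index $t$. A solution is called outgoing if $E$ is the convolution of a
current supported in $\overline\Omega$ with
\begin{equation}\label{eq:1.2}
\left(I+\lambda^{-2}\nabla\,{\rm div}\right)\frac{e^{i\lambda|x|}}{4\pi|x|}.
\end{equation}
A number $\lambda\ne0$ is a resonance if \eqref{eq:1.1} has a nontrivial outgoing solution. The
resonances form a discrete subset of $\{\Im\lambda\le0\}\setminus\{0\}$. They are counted with their
algebraic multiplicities (see Section 4). Given a positive function $Y$, set
$$N_t(r,Y)=\#\left\{\lambda\mbox{ resonance}:\ \Re\lambda>0,\ 1\le|\lambda|\le r,\
|\Im\lambda|\le Y(|\lambda|)\right\}.$$

Let $\sigma_j$ be the positive eigenfrequencies of the cavity $\Omega$ with coefficients
$\varepsilon,\mu$ and boundary condition $\nu\times E=0$. Under our assumptions the nonzero spectrum
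of the cavity is discrete and
\begin{equation}\label{eq:1.3}
\#\{j:\sigma_j\le r\}=Wr^3+o(r^3),
\end{equation}
where $W>0$ is the Weyl constant (see \cite{BF}, \cite{ABF}, \cite{F}). For scalar coefficients
$$W=\frac1{3\pi^2}\int_\Omega(\varepsilon\mu)^{3/2}dx.$$
Our first theorem says that the same law holds for the open problem.

\begin{Theorem}\label{T1}
Suppose that $\Omega$ is convex. Then, for all $t>0$ outside a set of Lebesgue measure zero,
\begin{equation}\label{eq:1.4}
N_t(r,Y)=Wt^3r^3+o(r^3),\quad r\to\infty,
\end{equation}
for every function $Y$ such that $(\log r)^6\le Y(r)=o(r)$ for large $r$. For the functions with
$r^{4/5}\le Y(r)=o(r)$, the exceptional set can be taken of Hausdorff dimension zero. Moreover, for
every compact interval ${\cal I}\subset(0,\infty)$ there is $C>0$ such that, for every constant
$Y\ge1$,
\begin{equation}\label{eq:1.5}
\limsup_{r\to\infty}\int_{\cal I}\left|r^{-3}N_t(r,Y)-Wt^3\right|dt\le C/Y.
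\end{equation}
\end{Theorem}

Neither smoothness nor strict convexity is assumed, so cubes, prisms and cylinders are included. The
lower bound, which is the main part of the result, does not need convexity at all. Denote by
$\widehat\Omega$ the convex hull of $\Omega$ and by $|\cdot|$ the volume.

\begin{Theorem}\label{T2}
Let $\Omega$ be any bounded Lipschitz domain. For almost every $t>0$ we have
\begin{equation}\label{eq:1.6}
N_t(r,\log^6)\ge Wt^3r^3-o(r^3).
\end{equation}
For every compact interval ${\cal I}\subset(0,\infty)$ there is $C>0$ such that, for every constant
$Y\ge1$,
\begin{equation}\label{eq:1.7}
\liminf_{r\to\infty}\int_{\cal I}\left(r^{-3}N_t(r,Y)-Wt^3\right)dt\ge-C/Y.
\end{equation}
If $Y(r)=o(r)$, then, uniformly in $t\in{\cal I}$,
\begin{equation}\label{eq:1.8}
N_t(r,Y)\le\left(Wt^3+\frac{|\widehat\Omega\setminus\Omega|}{3\pi^2}\right)r^3+o(r^3).
\end{equation}
\end{Theorem}

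An exceptional set is unavoidable, since there are no resonances when $\varepsilon=\mu=I$ and $t=1$.
We do not identify this set. In particular, we do not prove that $t=1$ is the only exceptional value
for a homogeneous body.

For the scalar transmission problem with a smooth strictly convex boundary, resonances tending to the
real axis were constructed in \cite{PoV}. Weyl asymptotics with a remainder estimate were proved in
\cite{CPV} under restrictions on the transmission coefficient. The location of the resonances is
described in \cite{G}, including the case of a Brewster angle, where the reflection coefficient
vanishes. Such an angle is always present for a nonmagnetic dielectric. The Weyl law is also the
leading term of the trace formula for dielectric cavities used in physics \cite{BDS}. For the Maxwell
equation, resonance-free strips and whispering-gallery resonances of a ball were recently obtained in
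\cite{W}. We know of no earlier counting asymptotics for \eqref{eq:1.1} without spherical symmetry.

For Schr\"odinger operators, a Weyl law for resonances near the real axis is proved in \cite{Sj}
after a random perturbation with a growing number of parameters. Plurisubharmonic dependence on a
parameter was introduced in \cite{Ch} to bound the total number of resonances from below for generic
potentials (see also \cite{Cu}). Scalar upper bounds in terms of the convex hull go back to
\cite{SZ}.

Our starting point is the Maxwell Dirichlet-to-Neumann map, which was studied in \cite{V} in order
to locate the interior transmission eigenvalues. As in \cite{CPV} and \cite{PV}, we count the zeros
of a determinant built from two such maps. In those papers the determinant is bounded from below by
means of a region free of spectrum. We have no such region. The parametrix of \cite{V} requires
smooth data and $|\Im\lambda|\ge|\lambda|^{3/5+\epsilon}$, and it does not apply to the continuation
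of the exterior map.

We let the interior and the exterior frequencies vary independently instead. In Sections 2 and 3 we
show that the two sides of $\Gamma$ interact through only ${\cal O}(|\lambda|^2)$ modes. Hence the
logarithm of the determinant is ${\cal O}(|\lambda|^2)$ in the mean, even when the two frequencies
lie in opposite half-planes. In Section 4 we continue the determinant in the exterior frequency. By
subharmonicity, its logarithmic mean essentially cannot decrease under this continuation. The ratio
of the two frequencies is $t$, and the theorems are deduced in Section 5.

\section{Preliminaries}

Throughout, $0<h\ll1$ and the constants do not depend on $h$. We write $s_k(B)$, $k\ge1$, for the
singular values of an operator $B$, and ${\cal L}(B)=\sum_k\log(1+s_k(B))$. For trace class
operators we have (see \cite{SS})
\begin{equation}\label{eq:2.1}
\log|\det(I+B)|\le{\cal L}(B),\qquad{\cal L}(B_1+B_2)\le{\cal L}(B_1)+{\cal L}(B_2).
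\end{equation}
We say that an $h$-dependent operator belongs to $\mathfrak S$ if
$s_k(B)\lesssim(1+kh^2)^{-1/4}$. This class is stable under sums, adjoints and products with
uniformly bounded operators.

Let $H^1_h$ be the semiclassical Sobolev space on $\mathbb R^3$ and put
$\psi(x)=h^{-1}{\rm dist}(x,\Gamma)$. For every $c>0$,
\begin{equation}\label{eq:2.2}
e^{-c\psi}:H^1_h\to L^2\quad\mbox{belongs to }\mathfrak S.
\end{equation}
Indeed, for $0<\delta<1$ the set $\{c\psi\le\log(1/\delta)\}$ is covered by
${\cal O}(h^{-2}\delta^{-4})$ disjoint cubes of side $\delta h$. By the Poincar\'e inequality, the
operator has norm ${\cal O}(\delta)$ on the functions with mean zero on each of these cubes.

We consider three media $(\Omega_j,\varepsilon_j,\mu_j)$, $j=0,1,2$, namely
$$(\Omega,I,I),\qquad(\Omega,\varepsilon,\mu),\qquad(\mathbb R^3\setminus\overline\Omega,I,I).$$
Set $DE=h\nabla\times E$. Let $V=H({\rm curl};\mathbb R^3)$, with antidual $V'$, and let
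$V_j\subset V$ consist of the fields vanishing outside $\Omega_j$. Define $L_j(\zeta):V\to V'$ by
$$\langle L_j(\zeta)E,E'\rangle=\int_{\Omega_j}\left(\mu_j^{-1}DE\cdot\overline{DE'}
-\zeta\varepsilon_jE\cdot\overline{E'}\right)dx.$$
We give $V$ the scalar product defined by $L_1(-1)+L_2(-1)$. The form $L_j(0)$ on $V_j$ defines a
self-adjoint operator $P_j\ge0$ in $L^2(\Omega_j,\varepsilon_jdx)$. The positive eigenvalues of $P_1$
are $(h\sigma_j)^2$. Those of $P_0$ will be denoted by $(h\sigma_j^0)^2$.

The space of tangential traces is ${\cal X}=V/(V_1\oplus V_2)$. Its antidual ${\cal X}'\subset V'$ is
the annihilator of $V_1\oplus V_2$. Given $f\in{\cal X}$ and $\zeta\notin[0,\infty)$, choose a
representative $E$ of $f$ such that $L_j(\zeta)E$ vanishes on $V_j$. Its restriction to $\Omega_j$
is unique, and
$${\cal N}_j(\zeta)f=L_j(\zeta)E\in{\cal X}'$$
is the weak form of the Dirichlet-to-Neumann map. Let $\Pi_jf\in L^2(\Omega_j,\varepsilon_jdx)$ be
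this restriction when $\zeta=-1$. For general $\zeta$ it equals
$\Pi_jf+(1+\zeta)(P_j-\zeta)^{-1}\Pi_jf$. Therefore, with $M_j=\Pi_j^*\Pi_j$,
\begin{equation}\label{eq:2.3}
{\cal N}_j(\zeta)={\cal N}_j(-1)-(1+\zeta)M_j-(1+\zeta)^2\Pi_j^*(P_j-\zeta)^{-1}\Pi_j.
\end{equation}
In this section and the next we identify ${\cal X}'$ and ${\cal X}$ with
$(V_1\oplus V_2)^\perp\subset V$. Then ${\cal N}_1(-1)+{\cal N}_2(-1)=I$.

The following is a semiclassical version of the regular decomposition (compare \cite{CMT}).

\begin{lemma}\label{L21}
Let $\widetilde V$ be $V$ or one of the $V_j$. There is a linear map $U:\widetilde V\to H_h^1$ such
that $w-Uw\in\widetilde V$, $D(w-Uw)=0$ and
$$\|e^{-c\psi}Uw\|_{H^1_h}\lesssim\|e^{-c\psi}w\|_V,\quad0\le c\le1.$$
\end{lemma}

{\it Proof.} Using a fixed finite partition of unity, we may suppose that there is a ball
$B\subset\mathbb R^3$ such that $w(\cdot-shv)\in\widetilde V$ for all $v\in B$, $0\le s\le1$. Take
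$\vartheta\in C_0^\infty(B)$ with integral one. Since
$(v\cdot\nabla)w=\nabla(v\cdot w)-v\times(\nabla\times w)$, we have
$$w=Uw+h\nabla\int\!\!\int_0^1\vartheta(v)\,v\cdot w(\cdot-shv)\,ds\,dv,$$
where
$$Uw=\int\vartheta(v)\Big(w(\cdot-hv)-\int_0^1v\times Dw(\cdot-shv)\,ds\Big)dv.$$
The averages in these formulas are Fourier multipliers with symbols
${\cal O}(\langle h\xi\rangle^{-1})$. This proves the lemma for $c=0$. As $U$ enlarges supports by
${\cal O}(h)$, the weighted bound follows from a partition of unity at scale $h$.
\eproof

\begin{lemma}\label{L22}
The restrictions of $\Pi_j^*$ to $H^1_h$ and to $V_j$ belong to $\mathfrak S$. In particular
$(P_j+1)^{-1/2}\Pi_j\in\mathfrak S$. For every $\chi\in C_0^\infty(0,\infty)$,
\begin{equation}\label{eq:2.4}
s_k(\chi(P_j)\Pi_j)\lesssim(1+kh^2)^{-1}.
\end{equation}
\end{lemma}

{\it Proof.} There is $0<c_0\le1$ such that the form $L_j(-1)$ stays uniformly coercive on $V_j$
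after conjugation by $e^{\phi}$, for every bounded Lipschitz $\phi$ with $|h\nabla\phi|\le c_0$.
Truncating $\psi$ and passing to the limit, we get
\begin{equation}\label{eq:2.5}
\|e^{c\psi}(P_j+1)^{-1}g\|_V\lesssim\|e^{c\psi}g\|,\qquad\|e^{c\psi}\Pi_jf\|\lesssim\|f\|,
\qquad|c|\le c_0.
\end{equation}
For the second bound we use that $f$ has a representative of comparable norm supported in
$\{\psi\le2\}$. The assertion on $H^1_h$ follows from \eqref{eq:2.2} and \eqref{eq:2.5}. The field
$\Pi_jf$ is orthogonal to the curl-free elements of $V_j$. Hence $\Pi_j^*=\Pi_j^*U$ on $V_j$, which
gives the assertion on $V_j$.

Next put $\widetilde P=P_j(P_j+1)^{-2}$ and let $0\le c'<c\le c_0$. For compactly supported $g,g'$
set
$$v=P_j(P_j+1)^{-1}e^{-c\psi}g,\qquad w=(P_j+1)^{-1}e^{c'\psi}g'.$$
Since $v\perp\ker P_j$,
$$(e^{c'\psi}\widetilde Pe^{-c\psi}g,g')=(v,w)
=\left(e^{c\psi}v,\ e^{-(c-c')\psi}e^{-c'\psi}Uw\right).$$
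The maps $g\mapsto e^{c\psi}v\in L^2$ and $g'\mapsto e^{-c'\psi}Uw\in H_h^1$ are uniformly bounded.
So $e^{c'\psi}\widetilde Pe^{-c\psi}\in\mathfrak S$ by \eqref{eq:2.2}. Thus $\widetilde P^4\Pi_j$ is
a product of four operators in $\mathfrak S$ with the bounded operator $e^{c_0\psi}\Pi_j$. This
implies \eqref{eq:2.4}, because $\chi(P_j)$ is the product of $\widetilde P^4$ with a bounded
function of $P_j$.
\eproof

For real $\chi\in C_0^\infty(0,\infty)$ introduce
$$G_j(\zeta)=\Pi_j^*\chi(P_j)^2(P_j-\zeta)^{-1}\Pi_j,\qquad
m(a)=h^{-2}+\sum_{j=0}^2{\cal L}(G_j(e^{2a})).$$

\begin{lemma}\label{L23}
Let $x$ range over a bounded interval. Then $m(x+i\alpha)\lesssim h^{-2}|\alpha|^{-1/2}$ for
$0<|\alpha|\le3\pi/4$, and
$$\int m(x+i\alpha)\,dx\lesssim h^{-2}\quad\mbox{uniformly in }0<|\alpha|\le\pi/8.$$
\end{lemma}

{\it Proof.} Write $G=G_j(e^{2a})$ with $a=x+i\alpha$. By \eqref{eq:2.4},
$s_k(G)\lesssim|\alpha|^{-1}(1+kh^2)^{-2}$. Hence
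\begin{equation}\label{eq:2.6}
{\cal L}(G/\delta)\lesssim h^{-2}|\alpha\delta|^{-1/2},\quad\delta>0,
\end{equation}
which gives the first bound.

For the second we use a classical argument from trace class scattering theory (see Chapter 6 of
\cite{Y}). By taking adjoints we may suppose that $\alpha>0$. In the strip $0<\alpha<\pi/2$ we have
$\Im G\ge0$, and so
$$(I-iG/\delta)^*(I-iG/\delta)\ge I+G^*G/\delta^2.$$
Thus $v_\delta=\log|\det(I-iG/\delta)|$ is harmonic there and $v_\delta\ge\frac13n(\delta)$, where
$n(\delta)=\#\{k:s_k(G)>\delta\}$. The Poisson formula and \eqref{eq:2.6} give
$$\int v_\delta(x+i\alpha)\,dx\lesssim v_\delta(i\pi/4)\lesssim h^{-2}\delta^{-1/2}.$$
It remains to use ${\cal L}(G)=\int_0^\infty n(\delta)(1+\delta)^{-1}d\delta$.
\eproof

\section{Parametrix construction}

From now on $p=e^{2a}$ and $q=e^{2b}$. The exterior frequency is $\lambda=e^a/h$ and the interior one
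is $e^b/h$. The problem \eqref{eq:1.1} corresponds to $b=a+\log t$. We will approximate
$$T(a,b)={\cal N}_1(q)+{\cal N}_2(p)$$
by an operator which is holomorphic and invertible across the real axes. Set $M=M_1+M_2$, so that
$0\le M\le I$.

\begin{lemma}\label{L31}
We have $M-M^2\in\mathfrak S$. There are $C_*>0$ and $S\in\mathfrak S$ such that
\begin{equation}\label{eq:3.1}
(Mf,f)\le C_*(M_1f,f)+2\|Sf\|\|f\|.
\end{equation}
\end{lemma}

{\it Proof.} Let $\mathbf P$ be the orthogonal projection of $V$ onto ${\cal X}$. Define $\mathbf M$
on $V$ by
$$(\mathbf ME,E')_V=\sum_{j=1,2}\int_{\Omega_j}\varepsilon_jE\cdot\overline{E'}\,dx.$$
Then $\mathbf P\mathbf M=\Pi_1^*+\Pi_2^*$ and $M=\mathbf P\mathbf M\mathbf P$. Take $U$ from Lemma
\ref{L21} with $\widetilde V=V$. By Lemma \ref{L22}, $\mathbf P\mathbf M(I-\mathbf P)$ and
$\mathbf P\mathbf MU$ belong to $\mathfrak S$. In particular $[\mathbf P,\mathbf M]\in\mathfrak S$.
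Since $I-\mathbf M$ vanishes on curl-free fields, $I-\mathbf M=(I-\mathbf M)U$. Hence, modulo
$\mathfrak S$,
$$M-M^2\equiv\mathbf P\mathbf M(I-\mathbf M)U\mathbf P
\equiv(I-\mathbf M)\mathbf P\mathbf MU\mathbf P\equiv0.$$

Pulling back $1$-forms by the local bi-Lipschitz reflections across $\Gamma$, we extend $\Pi_1f$
linearly to a field $\widetilde E\in V$ with $\|\widetilde E\|_{L^2}\lesssim\|\Pi_1f\|$ and
$\|\widetilde E\|_V\lesssim\|f\|$. Then $f-\widetilde E\in V_2$, so
$Sf=\Pi_2^*(f-\widetilde E)$ defines an operator in $\mathfrak S$. The identity
$\|\Pi_2f\|^2=(\widetilde E,\Pi_2f)+(Sf,f)$ gives \eqref{eq:3.1}.
\eproof

Fix an arbitrarily large $\varrho$, and then $\varrho'>\varrho$ with
$e^{2\varrho'}\ge4C_*e^{2\varrho}$. Set
$${\cal D}_1=\{|\Re a|\le\varrho,\ |\Im a|\le\pi/8\},$$
$${\cal D}_2=\{-\varrho\le\Re b\le\varrho'+1,\ |\Im b|\le\pi/8\}
\cup\{\varrho'\le\Re b\le\varrho'+1,\ -3\pi/4\le\Im b\le0\}.$$
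The second part of ${\cal D}_2$ lets us reach negative $q$, where $T$ is coercive, through the lower
half-plane. On ${\cal D}_1\times{\cal D}_2$ we have
\begin{equation}\label{eq:3.2}
|\gamma q+(1-\gamma)p|\ge c>0\quad\mbox{for}\quad(2C_*)^{-1}\le\gamma\le1.
\end{equation}
Indeed, $\Re p$ and $\Re q$ are positive when $b$ is in the first part of ${\cal D}_2$, and
$\gamma|q|\ge2|p|$ when $b$ is in the second. We take $\chi=1$ near
$[e^{-2\varrho},e^{2\varrho'+2}]$ in the definition of $G_j$.

\begin{prop}\label{P32}
There is a holomorphic family $T^\flat(a,b)$ near ${\cal D}_1\times{\cal D}_2$, uniformly bounded
together with its inverse, such that
\begin{equation}\label{eq:3.3}
T-T^\flat=K-(1+q)^2G_1(q)-(1+p)^2G_2(p),
\end{equation}
where $\|K\|\lesssim1$ and ${\rm rank}\,K\lesssim h^{-2}$.
\end{prop}

{\it Proof.} Set $T^\sharp=T+(1+q)^2G_1(q)+(1+p)^2G_2(p)$. By \eqref{eq:2.3},
$$T^\sharp=I-M-qM_1-pM_2+\sum_{j=1,2}B_j^*\Phi_jB_j,\qquad B_j=(P_j+1)^{-1/2}\Pi_j\in\mathfrak S,$$
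where the operators $\Phi_j$ are holomorphic and uniformly bounded near
${\cal D}_1\times{\cal D}_2$.

Let $\delta>0$ be small. We have $\|Sf\|+\|B_1f\|+\|B_2f\|\le\delta\|f\|$ on a closed subspace of
codimension ${\cal O}_\delta(h^{-2})$. Let ${\cal X}_+$ and ${\cal X}_-$ be its intersections with
the spectral subspaces of $M$ for $[0,\delta]$ and $[1-\delta,1]$, respectively. Let $J$ be the
orthogonal projection onto ${\cal X}_+\oplus{\cal X}_-$. Since $M-M^2\in\mathfrak S$, the rank of
$I-J$ is ${\cal O}_\delta(h^{-2})$.

As $0\le M_j\le M$, we have $M_j={\cal O}(\delta^{1/2})$ on ${\cal X}_+$. Also
$I-M={\cal O}(\delta)$ on ${\cal X}_-$. So, up to ${\cal O}(\delta^{1/2})$, the operator
$JT^\sharp J$ is the direct sum of the identity on ${\cal X}_+$ and the compression of
$-qM_1-pM_2$ to ${\cal X}_-$. For a unit vector $f\in{\cal X}_-$, \eqref{eq:3.1} gives
$\gamma:=(M_1f,f)\ge(2C_*)^{-1}$, while $(M_2f,f)=1-\gamma+{\cal O}(\delta)$. By \eqref{eq:3.2}, the
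numerical range of this compression is at distance at least $c/2$ from zero. Thus, for a small fixed
$\delta$, we can take $T^\flat=JT^\sharp J+I-J$.
\eproof

Applying this to the empty body with $b=a$, we get a family $T_0^\flat(a):{\cal X}\to{\cal X}'$
associated to $T_0(a)={\cal N}_0(p)+{\cal N}_2(p)$. The scalar products on ${\cal X}$ used in the two
cases are uniformly equivalent. For nonreal $a,b$ set
$$d(a,b)=\det\left((T^\flat)^{-1}T\right),\qquad d_0(a)=\det\left((T_0^\flat)^{-1}T_0\right).$$
By \eqref{eq:2.1} and \eqref{eq:3.3},
\begin{equation}\label{eq:3.4}
\log|d(a,b)|\le{\cal L}\left((T^\flat)^{-1}T-I\right)\le C(m(a)+m(b)),
\end{equation}
and similarly for $d_0$.

In what follows the real parts $x,x'$ of $a,b$, and the parameter $\tau=\log t$, range over fixed
bounded intervals. We take $\varrho$ large enough to allow finitely many enlargements of these
intervals.

\begin{prop}\label{P33}
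Uniformly in $0<\alpha,\beta\le\pi/32$ and in $\tau$, the integrals
$$\iint\big|\log|d(x+i\alpha,x'-i\beta)|\big|\,dx\,dx',\qquad
\int\big|\log|d(x+i\alpha,x+\tau+i\alpha)|\big|\,dx$$
and $\int|\log|d_0(x\pm i\alpha)||\,dx$ are ${\cal O}(h^{-2})$.
\end{prop}

{\it Proof.} Take $a_*=i\pi/16$ and $b_*=\varrho'+\frac12-i\pi/2$. At this point $1,-p,-q$ lie in an
open half-plane whose boundary passes through zero. So $|\langle Tf,f\rangle|\gtrsim\|f\|^2$ and
$\|T^{-1}\|\lesssim1$. Since $1/d=\det(I-T^{-1}(T-T^\flat))$, we get
$\log|d(a_*,b_*)|\ge-Ch^{-2}$.

Let $\varpi_1$ be the harmonic measure of ${\cal D}_1\cap\{\Im a\ge\alpha\}$ at $a_*$, and let
$\varpi_2$ be that of ${\cal D}_2\cap\{\Im b\le-\beta\}$ at $b_*$. Subharmonicity in each variable
gives
$$\iint\log|d|\,d\varpi_1d\varpi_2\ge-Ch^{-2}.$$
The densities of these measures are uniformly bounded within distance $\pi/16$ of the real axis.
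Hence $\int m\,d\varpi_j\lesssim h^{-2}$ by Lemma \ref{L23}, and \eqref{eq:3.4} yields
$$\iint\big|\log|d|\big|\,d\varpi_1d\varpi_2\lesssim h^{-2}.$$
On the sides $\Im a=\alpha$ and $\Im b=-\beta$, the densities are uniformly bounded from below away
from the corners. This proves the first bound.

The other two follow by the same argument in one variable. Indeed, $T(a_*,a_*+\tau)$ and
$T_0(\pm a_*)$ are coercive for the same reason as above.
\eproof

\section{Continuation of the determinant}

Let ${\cal J}\subset V'$ be the annihilator of $V_2$. This is the space of currents carried by
$\overline\Omega$, and it contains ${\cal X}'$. Let $R(\lambda)$ be $h^{-2}$ times the convolution
with \eqref{eq:1.2}. It maps ${\cal J}$ to $H_{\rm loc}({\rm curl})$, is holomorphic in
$\lambda\ne0$, and inverts $L_0(p)+L_2(p)$ when $\Im\lambda>0$. In particular,
\begin{equation}\label{eq:4.1}
R(\lambda)L_0(p)w=w\quad\mbox{for all }w\in V_1,\ \lambda\ne0.
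\end{equation}
Introduce the Lippmann--Schwinger operator
$$Z=I+(L_1(q)-L_0(p))R(\lambda):{\cal J}\to{\cal J}.$$
When $q=t^2p$, it does not depend on $h$, and $E=R(\lambda)g$ solves \eqref{eq:1.1} if and only if
$Zg=0$. In this case $Z$ is invertible for $\Im\lambda>0$ by coercivity. It is Fredholm for
$\Im\lambda<0$, because $R(\lambda)-R(-\lambda)$ is smoothing, and for real $\lambda\ne0$ by the
proof below.

The multiplicity of a resonance is
$$(2\pi i)^{-1}\,{\rm tr}\oint Z^{-1}\partial_\lambda Z\,d\lambda,$$
taken over a small circle. By \cite{GS}, this index is defined for all finitely meromorphic Fredholm
families which are invertible in a punctured neighbourhood of the point. It is additive under
products, and stable under small holomorphic perturbations. For a trace class perturbation of the
identity it is the order of the determinant.

For $j=0,1$ define $\Xi_j(\zeta):{\cal X}'\oplus V_1\to{\cal J}$ by
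$\Xi_j(\zeta)(g,w)=g+L_j(\zeta)w$. Since ${\cal J}/{\cal X}'=V_1'$, this operator is invertible off
the spectrum of $P_j$. Its index at a positive eigenvalue is the multiplicity of that eigenvalue. By
\eqref{eq:4.1}, $ZL_0(p)w=L_1(q)w$ for $w\in V_1$. Hence
\begin{equation}\label{eq:4.2}
\Xi_1(q)^{-1}Z\,\Xi_0(p)=\begin{pmatrix}A&0\\ *&I\end{pmatrix},\qquad
A(a,b)=\Psi(q)Z|_{{\cal X}'},
\end{equation}
where $\Psi(q)$ is the projection of ${\cal J}$ onto ${\cal X}'$ along $L_1(q)V_1$. We set
$$F(a,b)=\det\left((T^\flat)^{-1}AT_0^\flat\right).$$

\begin{prop}\label{P41}
The function $F$ is holomorphic for $\Im b\ne0$ and has the following properties.

{\rm(i)} $F(a,b)=d(a,b)/d_0(a)$ when $\Im a>0$.

{\rm(ii)} For fixed nonreal $b$, it vanishes at the points $a=\log(h\sigma_j^0)$, at least with
their multiplicities.

{\rm(iii)} For real $\tau$, the function $F(a,a+\tau)$ is meromorphic, with divisor
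$$\sum_j\delta_{\log(h\lambda_j)}+\sum_j\delta_{\log(h\sigma_j^0)}
-\sum_j\delta_{\log(h\sigma_j)-\tau},$$
where the $\lambda_j$ are the resonances for $t=e^\tau$.
\end{prop}

{\it Proof.} Let $\Im a>0$ and $g\in{\cal X}'$, and let $f$ be the trace of $E=R(\lambda)g$. Then
$g=T_0f$. Moreover $Ag=(L_1(q)+L_2(p))(E-w)$, where $w\in V_1$ is chosen so that the right-hand side
lies in ${\cal X}'$. Therefore $Ag=Tf$, that is, $A=TT_0^{-1}$. For $\Im a<0$, the same computation
with $R(-\lambda)$ gives
\begin{equation}\label{eq:4.3}
A=TT_0^{-1}+\Psi(q)(L_1(q)-L_0(p))(R(\lambda)-R(-\lambda)).
\end{equation}
We also have
\begin{equation}\label{eq:4.4}
\|T_0^{\pm1}\|\lesssim|\Im a|^{-1},\qquad\|\Psi(q)\|\lesssim|\Im b|^{-1}.
\end{equation}
It follows that $X=(T^\flat)^{-1}AT_0^\flat-I$ is of trace class for nonreal $a,b$. For fixed $h$,
its trace norm is bounded by a constant times a power of $|\Im a\,\Im b|^{-1}$. This also proves (i).

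On the other hand, $X$ is holomorphic in the operator norm, except for simple poles with residues of
finite rank at the eigenvalues $q_0$ of $P_1$. Apply the mean value inequality to
$\log|{\rm tr}(BX)|$, where $B$ is any contraction of finite rank. Near a pole, do this with
$(q-q_0)X$ in place of $X$. We obtain local bounds on the trace norm. So $X$ is meromorphic with
values in the trace class, with the same poles. Now (iii) follows from \eqref{eq:4.2} and the
additivity of the index.

Finally, let $P_0w=pw$ with $p>0$. Then $g=L_0(p)w$ belongs to ${\cal X}'$ and
$Ag=\Psi(q)L_1(q)w=0$. The map $w\mapsto g$ is injective by \eqref{eq:4.1}, which proves (ii).
\eproof

In the rest of this section $\Lambda=\log(1/h)$ and $h\Lambda^2\le\theta\le\theta_0$, where
$\theta_0$ is a small constant. We regard $R(\lambda)-R(-\lambda)$ as an operator from ${\cal J}$ to
$H({\rm curl};\Omega)$, with the semiclassical norm.

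\begin{lemma}\label{L42}
For $0<-\Im a\le5\theta$ and every number $\mathsf M\ge1$,
\begin{multline*}
{\cal L}\big(\mathsf M(R(\lambda)-R(-\lambda))\big)
\le\frac2\pi|\lambda|^3|\Im a|\left(|\widehat\Omega|+C\theta^{1/3}\right)\\
+Ch^{-2}\left(\Lambda+(h^2\mathsf M)^{1/4}\right).
\end{multline*}
\end{lemma}

{\it Proof.} In this proof $x,x'$ denote points of $\Omega$, and $\lambda=\rho-iy$, so that
$0<y\lesssim\theta/h$. The kernel of $R(\lambda)-R(-\lambda)$ is
\begin{equation}\label{eq:4.5}
\frac{i\lambda}{8\pi^2h^2}\int_{\mathbb S^2}e^{i\lambda\omega\cdot(x-x')}
(I-\omega\otimes\omega)\,d\omega.
\end{equation}
We will decompose it into beams. Parametrize the sphere by radial projection $\omega(u)$ of the six
faces $u\in[-1,1]^2$ of a cube. Let $\jmath(u)du$ be the area element, and let $e_1(u),e_2(u)$ be an
analytic orthonormal basis of $\omega(u)^\perp$. Divide the faces into squares $Q$ of side
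$\delta\asymp\theta^{1/3}$, with centres $u_Q$. Let $Q'$ be the concentric square of side
$\delta'=\delta+C\delta^2$.

Set $n=[C_1\theta/h]$, with $C_1$ to be fixed below. There are functions
$\chi_Q,\widetilde\chi_Q$ supported in $Q'$ such that $\sum\chi_Q=1$ on the sphere,
$\widetilde\chi_Q\chi_Q=\chi_Q$, and their derivatives of order $j\le n$ are bounded by
$C(Cn/\delta^2)^j$. To get $\chi_Q$, convolve the indicator function of the cone over $Q$ with $n$
mollifiers of radius $\delta^2/n$, and restrict to the sphere. The function $\widetilde\chi_Q$ is
built in the same way in the plane.

By the Parseval formula on $Q'$, the kernel \eqref{eq:4.5} equals a constant of size
${\cal O}(h^{-4})$ times $\sum E^+(x)\otimes E^-(x')$. The sum is over $Q$, $l=1,2$ and
$k\in(2\pi/\delta')\mathbb Z^2$, and
$$E^+(x)=\int\chi_Q\,\jmath\,e_l\,e^{i\lambda\omega\cdot x-ik\cdot u}du,\qquad
E^-(x)=\int\widetilde\chi_Q\,e_l\,e^{-i\lambda\omega\cdot x+ik\cdot u}du.$$
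With $\omega_Q=\omega(u_Q)$, we clearly have
\begin{equation}\label{eq:4.6}
|E^\pm(x)|+|DE^\pm(x)|\lesssim e^{y(\pm\omega_Q\cdot x+C\delta)}.
\end{equation}

Put $\xi_Q(x)=\rho\nabla_u(\omega\cdot x)(u_Q)$. In the complex $\delta^2$-neighbourhood of $Q'$,
$$|\Im(\lambda\,\omega(u)\cdot x-\xi_Q(x)\cdot u)|\le Cy+C\rho\delta^3\le C_0\theta/h,$$
where $C_0$ does not depend on $C_1$. We take $C_0$ so large that the exponents in \eqref{eq:4.6} are
also at most $C_0\theta/h$ in modulus, and we fix $C_1=2C_0+1$. The Cauchy estimates and $n$
integrations by parts give
$$|E^\pm(x)|+|DE^\pm(x)|\lesssim e^{C_0\theta/h}\left(\frac{C_2\delta}{h|k-\xi_Q(x)|}\right)^n.$$
Outside the tube
$${\cal T}_{Q,k}=\{x\in\Omega:h|k-\xi_Q(x)|\le3C_2\delta\}$$
the right-hand side is ${\cal O}(e^{-(C_0+1)\theta/h}\langle hk\rangle^{-6})$.

By the extension used in Lemma \ref{L31}, the norm of $E^+\otimes E^-$ is bounded by a constant times
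the product of the norms of $E^\pm$ in $H({\rm curl};\Omega)$. If the tube is empty, this norm is
${\cal O}(e^{-\theta/h}\langle hk\rangle^{-12})$. Otherwise, by \eqref{eq:4.6}, it is
${\cal O}(e^{y(\ell_{Q,k}+C\delta)})$, where $\ell_{Q,k}$ is the oscillation of $\omega_Q\cdot x$ on
the tube. There are ${\cal O}(h^{-2})$ nonempty tubes. We apply \eqref{eq:2.1} to the sum, using
$\log(1+s)\lesssim s^{1/4}$ for the empty tubes. The left-hand side in the lemma is then at most
\begin{equation}\label{eq:4.7}
2y\sum_{Q,k}\ell_{Q,k}+Ch^{-2}\left(\delta y+\Lambda+(h^2\mathsf M)^{1/4}\right).
\end{equation}

Let $k'$ belong to the lattice square centred at $k$. The line $\{\xi_Q=k'\}$ has direction
$\omega_Q$ and passes within ${\cal O}(\delta)$ of every point of ${\cal T}_{Q,k}$. By convexity, it
meets a $C\delta$-neighbourhood of $\widehat\Omega$ in a segment of length at least $\ell_{Q,k}$. The
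Jacobian of $\xi_Q$ on $\omega_Q^\perp$ is $\rho^2\jmath(u_Q)$. Integrating in $k'$, we find
$$(2\pi/\delta')^2\sum_k\ell_{Q,k}\le\rho^2\jmath(u_Q)(|\widehat\Omega|+C\delta).$$
Since $\sum_Q\delta'^2\jmath(u_Q)=4\pi+{\cal O}(\delta)$ and $\rho^2y\le|\lambda|^3|\Im a|$, the
lemma follows from \eqref{eq:4.7}.
\eproof

We now normalize the determinant by setting
$$u(a,b)=(2\pi)^{-1}h^3\log|F(a,b)|.$$

\begin{prop}\label{P43}
Uniformly in $0<\alpha,\beta\le\pi/32$ and in $\tau$,
\begin{equation}\label{eq:4.8}
\iint|u(x+i\alpha,x'-i\beta)|\,dx\,dx'+\int|u(x+i\alpha,x+\tau+i\alpha)|\,dx\lesssim h.
\end{equation}
For $0<|\Im a|\le5\theta$ and $0<|\Im b|\le\pi/32$,
\begin{equation}\label{eq:4.9}
u(a,b)\le\pi^{-2}e^{3\Re a}|\Im a|\left(|\widehat\Omega|+C\theta^{1/3}\right)+\kappa(a)+\kappa(b),
\end{equation}
where $\kappa\ge0$ satisfies $\int\kappa(x\pm i\alpha)\,dx\lesssim h(\Lambda+(h/\alpha)^{1/2})$.
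\end{prop}

{\it Proof.} The bound \eqref{eq:4.8} follows from Propositions \ref{P33} and \ref{P41}(i). For
$\Im a<0$ we have $Fd_0=\det((T^\flat)^{-1}AT_0)$. By \eqref{eq:2.1}, \eqref{eq:3.4},
\eqref{eq:4.3} and \eqref{eq:4.4},
$$\log|F|\le C(m(a)+m(b))-\log|d_0(a)|+{\cal L}\big(\mathsf M(R(\lambda)-R(-\lambda))\big)$$
with $\mathsf M=C|\Im a\,\Im b|^{-1}$. For $\Im a>0$ the same holds without the last term. Since
$$(h^2\mathsf M)^{1/4}\lesssim|h/\Im a|^{1/2}+|h/\Im b|^{1/2},$$
we get \eqref{eq:4.9} from Lemmas \ref{L23} and \ref{L42} and Proposition \ref{P33}.
\eproof

\section{Electromagnetic resonances}

Fix $\varphi\in C_0^\infty(\mathbb R)$ with $0\le\varphi\le1$. For $t=e^\tau$, write the resonances
with positive real part as $h\lambda_j=e^{x_j-i\eta_j}$, $0\le\eta_j<\pi/2$. We now allow
$h\le\theta\le\theta_0$ and put $\theta_*=\max\{\theta,h\Lambda^2\}$. Introduce
$$n_\theta(\tau)=h^3\sum_j\varphi(x_j)(1-\eta_j/\theta)_+,$$
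$$w(\tau)=h^3\sum_j\varphi(\log(h\sigma_j)-\tau),\qquad w_0=h^3\sum_j\varphi(\log(h\sigma_j^0)),$$
$$U_\theta(\tau)=\theta^{-1}\int\varphi(x)\,u(x-i\theta,x+\tau-i\theta)\,dx.$$
Note that $n_\theta$ is nondecreasing in $\theta$. Set
$\langle\varphi\rangle=\int\varphi(x)e^{3x}dx$. By \eqref{eq:1.3}, as $h\to0$ we have, uniformly in
$\tau$,
\begin{equation}\label{eq:5.1}
w(\tau)\to3We^{3\tau}\langle\varphi\rangle,\qquad w_0\to\pi^{-2}|\Omega|\langle\varphi\rangle.
\end{equation}

\begin{lemma}\label{L51}
Uniformly in $\tau$,
\begin{multline}\label{eq:5.2}
\iint_{|\eta|\le2\theta}|u(x-i\eta,x+\tau-i\eta)|\,dx\,d\eta\\
+\iiint_{|\eta|\le2\theta}|u(x-i\eta,x'-i\theta)|\,dx\,dx'd\eta\lesssim\theta_*^2.
\end{multline}
\end{lemma}

{\it Proof.} By \eqref{eq:4.9}, the bound holds for the positive part of $u$, even on
$|\eta|\le5\theta_*$. Apply the mean value inequality to $u(\cdot,x'-i\theta)$ on the disc with
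centre $x+i\theta_*$ and radius $4\theta_*$, and integrate in $x,x'$. A point with
$|\eta|\le2\theta$ lies in these discs for a set of $x$ of measure at least $\theta_*$. The values at
the centres are controlled by \eqref{eq:4.8}. So the integral of the negative part is
${\cal O}(\theta_*^2+h\theta_*)$.

For $u(a,a+\tau)$ we use Jensen's formula instead. Each pole of $F$ in the disc is real, and adds
${\cal O}(h^3)$ to the mean value inequality. There are ${\cal O}(h^{-3})$ poles in all, and each
lies in the discs for a set of $x$ of measure ${\cal O}(\theta_*)$. Their total contribution to
\eqref{eq:5.2} is therefore ${\cal O}(\theta_*^2)$.
\eproof

Fix an even function $\phi_1\in C_0^\infty(-1,1)$, $\phi_1\ge0$, with integral one. Set
$\phi_\ell=\ell^{-1}\phi_1(\cdot/\ell)$ for $0<\ell\le1$.

\begin{prop}\label{P52}
For every $\tau$ and every $\phi\in C_0^\infty(\mathbb R)$ with $\phi\ge0$, we have
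\begin{equation}\label{eq:5.3}
\left|n_\theta(\tau)-w(\tau)+w_0-U_\theta(\tau)\right|\le Ch/\theta+C_\varphi\theta_*^2,
\end{equation}
\begin{equation}\label{eq:5.4}
\int\phi\,(w_0-U_\theta)\,d\tau\le C\|\phi\|_{L^\infty}h/\theta+C_\varphi\|\phi\|_{C^2}\theta_*^2,
\end{equation}
\begin{equation}\label{eq:5.5}
\int(w_0-\phi_\ell*U_\theta)_+\,d\tau\le Ch/\theta+C_\varphi\theta_*^2/\ell^2.
\end{equation}
The constant $C$ depends on $\varphi$, $\phi$ and $\tau$ only through a bounded interval containing
$\tau$ and the supports.
\end{prop}

{\it Proof.} Take $g\ge0$, smooth for $\eta<1$, with $g(\eta)=(1-\eta)_+$ for $\eta\ge-1$ and
$g(\eta)=0$ for $\eta\le-2$. Then $g''=\delta_1+g_1$, where $g_1$ is smooth and supported in
$[-2,-1]$. For $\Phi(x-i\eta)=\varphi(x)g(\eta/\theta)$ we have
\begin{equation}\label{eq:5.6}
\Delta\Phi=\theta^{-1}\varphi\,\delta_{\eta=\theta}+\theta^{-2}\varphi\,g_1(\eta/\theta)
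+\varphi''g(\eta/\theta).
\end{equation}
By Proposition \ref{P41}(iii), the integral of $u(a,a+\tau)$ against $\Delta\Phi$ is
$n_\theta(\tau)+w_0-w(\tau)$. The first term of \eqref{eq:5.6} contributes $U_\theta(\tau)$. The
other two are estimated by \eqref{eq:4.8} and \eqref{eq:5.2}. This proves \eqref{eq:5.3}.

Now freeze the interior frequency at $b=x'-i\theta$. Replace $\varphi(x)$ by
$\widetilde\varphi(x,x')=\varphi(x)\phi(x'-x)$ in the definition of $\Phi$. The function
$F(\cdot,b)$ is holomorphic, and by \eqref{eq:4.8} it is not identically zero for almost every $x'$.
As $\Phi\ge0$, we may discard all its zeros except those in Proposition \ref{P41}(ii). We get
$$\int u(\cdot,b)\,\Delta\Phi\ge h^3\sum_j\widetilde\varphi(\log(h\sigma_j^0),x').$$
Integrate this in $x'$. The right-hand side becomes $w_0\int\phi$. The first term of \eqref{eq:5.6}
gives $\int\phi\,U_\theta\,d\tau$ after the substitution $x'=x+\tau$. Hence
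\begin{multline*}
\int\phi\,(w_0-U_\theta)\,d\tau\le\iiint\left(\theta^{-2}\widetilde\varphi\,|g_1(\eta/\theta)|
+|\partial_x^2\widetilde\varphi|\,g(\eta/\theta)\right)\\
\times|u(x-i\eta,x'-i\theta)|\,dx\,dx'd\eta.
\end{multline*}
Together with \eqref{eq:4.8} and \eqref{eq:5.2}, this gives \eqref{eq:5.4}. For \eqref{eq:5.5}, take
$\phi=\phi_\ell(\cdot-\tau_0)$ and integrate the nonnegative right-hand side in $\tau_0$ first. This
replaces the supremum norms of $\phi$ and its derivatives by their $L^1$ norms.
\eproof

We also need a standard form of the Riesz decomposition. Let $v\le0$ be subharmonic in
$|\tau-\tau_0|<\Theta/2$, with $v(\tau_0)>-\infty$. Then, for $|\tau-\tau_0|\le\Theta/4$,
\begin{equation}\label{eq:5.7}
v(\tau)=v_0(\tau)+\int\log\frac{|\tau-z|}\Theta\,d\mathfrak n(z),
\end{equation}
where $\mathfrak n$ is a positive measure on the disc. Its mass and
$|v_0|+\Theta|\nabla v_0|$ are bounded by $C|v(\tau_0)|$.

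\medskip

{\it Proof of Theorem \ref{T2}.} We begin with \eqref{eq:1.8}. Take $h=1/r$, a fixed small $\theta$,
and $\varphi=1$ on $[-\log2,0]$. By \eqref{eq:4.9}, \eqref{eq:5.1} and \eqref{eq:5.3},
$$n_\theta(\tau)\le\left(3Wt^3+\pi^{-2}|\widehat\Omega\setminus\Omega|\right)\langle\varphi\rangle
+C_\varphi\theta^{1/3}+o(1).$$
Since $Y(r)=o(r)$, the left-hand side is at least
$$(1-o(1))\,r^{-3}\left(N_t(r,Y)-N_t(r/2,Y)\right).$$
Let $r\to\infty$, then $\theta\to0$, and then let $\varphi$ decrease to the indicator function of
$[-\log2,0]$, so that $3\langle\varphi\rangle\to7/8$. Summing over dyadic shells gives
\eqref{eq:1.8}. The number of resonances in the remaining compact set is bounded for $t\in{\cal I}$,
by the stability of the index.

To prove \eqref{eq:1.7}, take $h=1/r$, $\theta=Yh$ and ${\rm supp}\,\varphi\subset(-\log2,0)$. The
resonances counted by $n_\theta$ then satisfy $|\Im\lambda|\le Y$. Let $\phi$ be supported in
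$\log{\cal I}$, with $0\le\phi(\tau)\le e^\tau$. By \eqref{eq:5.1}, \eqref{eq:5.3} and
\eqref{eq:5.4},
$$\liminf_{r\to\infty}r^{-3}\int_{\cal I}\left(N_t(r,Y)-N_t(r/2,Y)\right)dt
\ge3W\langle\varphi\rangle\int\phi\,e^{3\tau}d\tau-C/Y,$$
with $C$ independent of $\varphi$, $\phi$ and $Y$. Taking the supremum over $\varphi,\phi$ and summing
over dyadic shells gives \eqref{eq:1.7}.

For \eqref{eq:1.6} we compare two depths. Set
$$\theta=h\Lambda^2,\qquad\ell=h\Lambda^3,\qquad\Theta=h\Lambda^{11/2}.$$
From now on the constants may depend on $\varphi$. Since $n_\Theta\ge n_\theta$, \eqref{eq:5.3}
gives
\begin{equation}\label{eq:5.8}
U_\Theta\ge U_\theta-C(h/\theta+\Theta^2).
\end{equation}
The formula for $U_\Theta$ defines a subharmonic function of $\tau$ in $|\Im\tau|<\Theta/2$. By
\eqref{eq:4.9} it is uniformly bounded from above there. By \eqref{eq:5.3} it is uniformly bounded
from below on the real axis. We may therefore apply \eqref{eq:5.7} to $U_\Theta-C$ at every real
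point. We have
$$\int_{-1}^1\big|\log|s+s'-z|-\log|s-z|\big|\,ds\lesssim|s'|^{1/2},\quad|s'|\le1,$$
uniformly in $z$. Summing over intervals of length $\Theta/8$, we get
$$\int|U_\Theta-\phi_\ell*U_\Theta|\,d\tau\lesssim(\ell/\Theta)^{1/2}=\Lambda^{-5/4}.$$
By \eqref{eq:5.3} and \eqref{eq:5.8},
$$w-n_\Theta\le(w_0-\phi_\ell*U_\theta)+|U_\Theta-\phi_\ell*U_\Theta|+C\Lambda^{-2}.$$
In view of \eqref{eq:5.5}, we conclude that
$$\int(w-n_\Theta)_+\,d\tau\lesssim\Lambda^{-5/4}.$$
The right-hand side is summable over $h=2^{-k}$. Hence, for almost every $\tau\in\mathbb R$,
\begin{equation}\label{eq:5.9}
\liminf_{h=2^{-k}\to0}n_\Theta(\tau)\ge3We^{3\tau}\langle\varphi\rangle.
\end{equation}
This holds simultaneously for a countable family of functions $\varphi$, which we choose to
approximate from below the indicator function of every open interval.

Fix such a $\tau$ and a sequence $r\to\infty$. Choose $h=2^{-k}$ with $1\le hr<2$, and pass to a
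subsequence on which $\log(hr)\to x_*$. If ${\rm supp}\,\varphi\subset(-\infty,x_*)$, then for large
$r$ the resonances counted by $n_\Theta$ satisfy $|\lambda|\le r$ and
$|\Im\lambda|\le C\Lambda^{11/2}\le(\log|\lambda|)^6$. Thus
$$\liminf r^{-3}N_t(r,\log^6)\ge3Wt^3e^{-3x_*}\langle\varphi\rangle.$$
The supremum of the right-hand side over $\varphi$ is $Wt^3$, which proves \eqref{eq:1.6}.
\eproof

{\it Proof of Theorem \ref{T1}.} When $\widehat\Omega=\Omega$, \eqref{eq:1.4} follows from
\eqref{eq:1.6} and \eqref{eq:1.8}. The estimate \eqref{eq:1.5} follows from \eqref{eq:1.7},
\eqref{eq:1.8} and the identity $|s|=2s_+-s$. It remains to bound the dimension of the exceptional
set.

We first observe that
\begin{equation}\label{eq:5.10}
w_0\ge\pi^{-2}|\Omega|\langle\varphi\rangle-Ch^{1/2}.
\end{equation}
Indeed, $w_0=h^3\,{\rm tr}\,f(P_0)$, where $f(\zeta)=\varphi(\frac12\log\zeta)$ belongs to
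$C_0^\infty(0,\infty)$. The matrix trace of the kernel of $f(P_0)$ on the diagonal is nonnegative. By
the finite speed of propagation, at distance at least $h^{1/2}$ from $\Gamma$ it differs by
${\cal O}(h^\infty)$ from its value $h^{-3}\pi^{-2}\langle\varphi\rangle$ in the whole space.
Integrating over these points gives \eqref{eq:5.10}.

Now take $\theta=h^{1/2}$, $\Theta=h^{1/4}$ and $\ell=\Theta/16$. By \eqref{eq:4.9} and
\eqref{eq:5.10}, the function
$$v=U_\Theta-w_0-Ch^{1/12}$$
is subharmonic and nonpositive in $|\Im\tau|<\Theta/2$. Apply \eqref{eq:5.4} to the translates of
$\phi_\ell$. Its right-hand side is then
${\cal O}(h/(\theta\ell)+\theta^2/\ell^3)={\cal O}(h^{1/4})$. The inequality \eqref{eq:5.8} remains
valid for the present $\theta$ and $\Theta$. So every real interval $I_0$ of length $\Theta/8$
contains a point $\tau_0$ with $|v(\tau_0)|\lesssim h^{1/12}$.

Let $\mathfrak m$ be a compactly supported measure on $\mathbb R$ such that, for some $\gamma>0$,
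every interval of length $s$ has measure at most $s^\gamma$. Splitting the logarithmic integral in
\eqref{eq:5.7} at $|\tau-z|=h^{1/\gamma}$, we find
$$\int_{I_0}|v|\,d\mathfrak m\lesssim h^{1/12}\Lambda\,(\mathfrak m(I_0)+h).$$
We sum over ${\cal O}(1/\Theta)$ intervals and use \eqref{eq:5.3} to get
$$\int(w-n_\Theta)_+\,d\mathfrak m\lesssim h^{1/12}\Lambda.$$
Hence \eqref{eq:5.9}, with the present $\Theta$, holds $\mathfrak m$-almost everywhere. By
Frostman's lemma, the Borel set where it fails for some $\varphi$ in our countable family has
Hausdorff dimension zero. The resonances counted by $n_\Theta$ now satisfy
$|\Im\lambda|\le Ch^{-3/4}\le|\lambda|^{4/5}$, and we conclude as in the proof of \eqref{eq:1.6}.
\eproof

\end{document}
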